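\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\aut}{{\rm Aut}_{\K}(L)}
\newcommand{\aaut}{{\rm Aut}_{\K}(A)}

\begin{document}

\title{Automorphisms of Generalized Down-Up Algebras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carvalho and Lopes computed the automorphism group of a conformal Noetherian
generalized down-up algebra $L(f,r,s,\gamma)$ when $r$ is not a root of unity.
We give a short, self-contained proof of their theorem. It rests on a
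divisibility argument showing that an automorphism sends all three generators
to homogeneous elements. The proof works over any field and does not use
conformality, so their theorem on down-up algebras, treated in the last
section, becomes a special case.
\end{abstract}

\section*{Introduction}

The down-up algebras $A(\alpha,\beta,\gamma)$ of Benkart and Roby~\cite{BR98}
belong to a larger family $L(f,r,s,\gamma)$, defined by Cassidy and
Shelton~\cite{CS04}. Its members have three generators $d$, $u$, $h$ and depend
on a polynomial and three scalars. Among them are the enveloping algebra of
$\mathfrak{sl}_2$, the quantum Heisenberg algebra and certain quantum affine
$3$-spaces.

Away from roots of unity such algebras tend to have few automorphisms. Results
of this kind were obtained for quantum affine spaces in~\cite{AC92}, for the
quantum Heisenberg algebra in~\cite{pC95,AD96}, and for the related quantum
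generalized Weyl algebras in~\cite{RS06,SV15}. Carvalho and
Lopes~\cite[Thm.~2.19]{CL09} determined the automorphism group of every
conformal Noetherian $L(f,r,s,\gamma)$ with $r$ not a root of unity, over an
algebraically closed field of characteristic $0$. Their proof is the only one
we know of. It computes the center and all the normal elements, uses prime
ideals to narrow down the possible images of $h$, and then examines each
possibility, in part through isomorphisms of quantum planes. Tang~\cite{xT14}
later took a similar route for down-up algebras over a polynomial ring. Since
some down-up algebras are not conformal, the application to them
in~\cite[Thm.~3.1]{CL09} needs further results from~\cite{CM00}
and~\cite{dJ00}.

Our proof needs no description of the center, the normal elements, the prime
ideals or any factor algebra. The algebra is a $\Z$-graded domain, so a factor
of a nonzero homogeneous element is homogeneous. We show that the image of each
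generator under an automorphism is such a factor. As the generators are also
irreducible, two of the three images must be scalar multiples of $d$ and $u$.
This is Proposition~\ref{P:key}, and it holds uniformly in the parameters.
Substitution into the defining relations then gives Theorem~\ref{T:main}, which
is the theorem of Carvalho and Lopes without the hypotheses on the field and
without conformality. Theorem~\ref{T:dua}, on down-up algebras, follows at once.
The only outside result used is Bergman's Diamond Lemma.

Several ingredients come from earlier work, although we prove all of them. The
monomial basis and the grading are in~\cite{CS04}; see~\cite{TY22} for a
Gr\"obner basis treatment. From~\cite{CL09} we take the reduction to $\gamma=0$,
the explicit automorphisms, and the idea of starting from the image of $h$,
which is homogeneous because it is normal. The fact about factors of homogeneous
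elements is standard, and was applied to ideals of these algebras
in~\cite{LL13}. Divisibility is used to identify the images of $d$ and $u$
in~\cite[Prop.~2.12]{CL09}, and similarly in~\cite[Prop.~3.1]{SV15}, but only
once the grading is known to be preserved or reversed. Here it is used
beforehand, for an arbitrary automorphism, and this is the source of the
simplification.

\section{Generalized down-up algebras}\label{S:gdua}

We work over an arbitrary field $\K$, with multiplicative group $\K^*$, and
write $\N=\{0,1,2,\dots\}$. For $f\in\K[X]$, the set of exponents occurring in
$f$ is denoted by $\mathrm{supp}(f)$. The zero polynomial counts as a constant
and has degree $-\infty$.

\subsection{Preliminaries}\label{SS:prel}

For $f\in\K[X]$ and $r,s,\gamma\in\K$, the algebra $L=L(f,r,s,\gamma)$ has
generators $d$, $u$, $h$ and relations
\[
dh=(rh-\gamma)d,\qquad hu=u(rh-\gamma),\qquad du=sud-f(h).
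\]
It is Noetherian exactly when $rs\neq0$ \cite[Props.~2.5--2.6]{CS04}, and it is
called conformal if $f(X)=sg(X)-g(rX-\gamma)$ for some $g\in\K[X]$. Our standing
hypothesis is only that
\[
rs\neq0\quad\text{and}\quad r\text{ is not a root of unity.}
\]
Put
\begin{equation}\label{E:tilde}
\tilde h=(r-1)h-\gamma,\qquad \tilde f(X)=f\Bigl(\frac{X+\gamma}{r-1}\Bigr).
\end{equation}
In the generators $d$, $u$, $\tilde h$, the relations become those of
$L(\tilde f,r,s,0)$. We may therefore assume, until the statement of
Theorem~\ref{T:main}, that $\gamma=0$, so that the relations are
\begin{equation}\label{E:rel}
dh=rhd,\qquad hu=ruh,\qquad du=sud-f(h).
\end{equation}
If $f=c_1X+c_0$ with $c_1\neq0$, the third relation says $c_1h=sud-du-c_0$.
Eliminating $h$ presents $L$ by the generators $d$, $u$ and the relations
\begin{equation}\label{E:cubic}
\begin{split}
d^2u-(r+s)dud+rs\,ud^2&=(r-1)c_0\,d,\\
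du^2-(r+s)udu+rs\,u^2d&=(r-1)c_0\,u.
\end{split}
\end{equation}

\subsection{Leading exponents}\label{SS:lead}

The Diamond Lemma~\cite[Thm.~1.2]{gB78} concerns an algebra presented by
rewriting rules, each of which replaces a word by a combination of smaller
words, for a semigroup ordering with the descending chain condition. It states
that if all ambiguities are resolvable, then the words to which no rule applies
form a basis.

Read the relations~\eqref{E:rel} as rules, from left to right. Give $h$ weight
$1$, and give $d$ and $u$ a common positive integer weight greater than
$\deg(f)$. Order words first by weight and then lexicographically, with $d>h>u$.
The only ambiguity is $dhu$, and both of its reductions lead to
$r^2s\,uhd-rhf(h)$. Hence the monomials $u^ih^jd^l$, with $(i,j,l)\in\N^3$, form
a basis of $L$.

For $v\neq0$, let $e(v)$ be the lexicographically largest $(i,j,l)$ such that
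$u^ih^jd^l$ occurs in $v$. We call a nonscalar element \emph{irreducible} if it
is not a product of two nonscalar elements.

\begin{lemma}\label{L:lead}
Let $v,w\in L$ be nonzero.
\begin{enumerate}
\item $vw\neq0$ and $e(vw)=e(v)+e(w)$. In particular, $e(p(v))=\deg(p)\,e(v)$ if
$v\notin\K$ and $0\neq p\in\K[X]$.
\item The generators $d$, $u$ and $h$ are irreducible.
\item If $e(v)=(i,j,l)$ and $dv=\lambda vd$ with $\lambda\in\K$, then
$\lambda=s^ir^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
No rule creates a letter $u$, and the term $f(h)$ removes one. Therefore
\[
u^ih^jd^l\cdot u^{i'}h^{j'}d^{l'}
=r^{ji'+lj'}s^{li'}\,u^{i+i'}h^{j+j'}d^{l+l'}
+(\text{terms with fewer letters }u).
\]
This gives (a), and (c) follows by comparing the leading coefficients of $dv$
and $vd$. Part (b) follows from (a), because $e$ vanishes only on scalars and
$e(u)$, $e(h)$, $e(d)$ are the three unit vectors of $\N^3$.
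\end{proof}

\subsection{The $\Z$-grading}\label{SS:grad}

The relations~\eqref{E:rel} are homogeneous when $d$, $h$, $u$ have degrees
$-1$, $0$, $1$. Thus $L=\bigoplus_{n\in\Z}L_n$, where $L_n$ is spanned by the
monomials $u^ih^jd^l$ with $i-l=n$. In particular,
\begin{equation}\label{E:div}
L_n\subseteq uL\quad\text{for }n>0,\qquad L_n\subseteq Ld\quad\text{for }n<0.
\end{equation}

\begin{lemma}\label{L:grad}
The grading has the following properties.
\begin{enumerate}
\item $L_n=\{v\in L\mid hv=r^nvh\}$.
\item Every nonzero two-sided ideal contains a nonzero homogeneous element.
\item If $vw$ is nonzero and homogeneous, then $v$ and $w$ are homogeneous.
\item $L_0$ is a commutative polynomial algebra in $h$ and $a=ud$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v=\sum_m v_m$ with $v_m\in L_m$, then~\eqref{E:rel} gives
\[
hv-r^nvh=\sum_m(r^m-r^n)\,v_mh .
\]
As $L$ is a domain and $r$ is not a root of unity, the map $v\mapsto hv-r^nvh$
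kills the component of degree $n$ and no other. This proves (a). These maps
also preserve every ideal, so we can use them to remove all but one of the
components of a nonzero element of the ideal. This proves (b).

For (c), the product of the highest components of $v$ and $w$ and the product of
their lowest components are nonzero components of $vw$. Their degrees agree only
if $v$ and $w$ are homogeneous.

For (d), $a$ commutes with $h$ by (a). The elements $a^ih^j\in L_0$ have leading
exponents $(i,j,i)$, which run once through the exponents of the monomials
spanning $L_0$. Since $\N^3$ is well ordered, they form a basis of $L_0$.
\end{proof}

\section{Automorphisms of generalized down-up algebras}\label{S:aut}

We write $\aut$ for the group of $\K$-algebra automorphisms of $L$. We first
locate the images of the generators, then list the automorphisms, and finally
read off the group structure.

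\subsection{The images of the generators}\label{SS:key}

\begin{proposition}\label{P:key}
Let $\phi\in\aut$. Of the elements $\phi(d)$, $\phi(u)$, $\phi(h)$, one lies in
$\K^*d$, one lies in $\K^*u$, and the remaining one lies in $L_0$.
\end{proposition}

\begin{proof}
Put $w=\phi(h)$. By~\eqref{E:rel}, $hL=Lh$ is a two-sided ideal, and hence so is
$wL$. By Lemma~\ref{L:grad}(b) and (c), $w$ is homogeneous.

Let $v$ be a nonzero homogeneous component of $\phi(u)$. Since $w$ is
homogeneous, the relation $w\phi(u)=r\phi(u)w$ holds component by component, so
$wv=rvw$. Applying $\phi^{-1}$ and Lemma~\ref{L:grad}(a), we find
$\phi^{-1}(v)\in L_1\subseteq uL$, that is, $v\in\phi(u)L$. By
Lemma~\ref{L:grad}(c), $\phi(u)$ is homogeneous. The same argument, with
$r^{-1}$ and $L_{-1}\subseteq Ld$, shows that $\phi(d)$ is homogeneous.

The three images are irreducible, by Lemma~\ref{L:lead}(b). So,
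by~\eqref{E:div}, an image of positive degree lies in $\K^*u$ and an image of
negative degree lies in $\K^*d$. Each sign occurs at least once, because the
images generate $L$, and at most once, because they are linearly independent.
\end{proof}

\subsection{The automorphisms of $L$}\label{SS:list}

Let $\h$ be the group of automorphisms that preserve each of the lines $\K h$,
$\K d$, $\K u$. By~\eqref{E:rel}, it consists of the maps
\begin{equation}\label{E:H}
\phi_{(\lambda_1,\lambda_2,\lambda_3)}\colon\
h\mapsto\lambda_1h,\quad d\mapsto\lambda_2d,\quad u\mapsto\lambda_3u,
\qquad\text{where }\lambda_i\in\K^*\text{ and }
f(\lambda_1X)=\lambda_2\lambda_3f(X).
\end{equation}
Further automorphisms exist in three cases. These are mutually exclusive, since
$r$ is not a root of unity.

\medskip

\emph{Case I: $f=0$ and $s=r^{-1}$.} The relations are $dh=rhd$, $ud=rdu$ and
$hu=ruh$. They are permuted by the substitution $h\mapsto d\mapsto u\mapsto h$,
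which therefore defines an automorphism $\theta$ of order $3$.

\smallskip

\emph{Case II: $f=c$ is constant and $s^\tau=r$ for some integer $\tau>0$.} Here
$s$ is not a root of unity, so $\tau$ is unique and we can set
$k=a-\frac{c}{s-1}$. From $du=sud-c$ we get $dk=skd$ and $ku=suk$. Thus $k^\tau$
satisfies the first two relations of~\eqref{E:rel} in place of $h$, and the
third relation does not involve $h$. Hence, for each $t\in\K$, there is an
endomorphism $\psi_t$ that fixes $d$ and $u$ and sends $h$ to $h+tk^\tau$. As
$\psi_t\psi_{t'}=\psi_{t+t'}$, these maps form a subgroup $\Psi\simeq(\K,+)$ of
$\aut$.

\smallskip

\emph{Case III: $\deg(f)=1$ and $s=r^{-1}$.} Interchanging $d$ and $u$
interchanges the two relations~\eqref{E:cubic}, and so defines an automorphism
$\omega$ of order $2$.

\begin{proposition}\label{P:list}
Let $\phi\in\aut$.
\begin{enumerate}
\item If $\phi$ preserves both $\K d$ and $\K u$, then either $\phi\in\h$, or we
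are in Case II and $\phi\in\Psi\h$.
\item If $\phi$ interchanges $\K d$ and $\K u$, then we are in Case III and
$\phi\in\omega\h$.
\item Otherwise, we are in Case I and $\phi\in\theta^{\pm1}\h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w=\phi(h)$.

(a) Write $\phi(d)=\lambda_2d$ and $\phi(u)=\lambda_3u$. By
Proposition~\ref{P:key}, $w\in L_0$, so $\phi$ preserves the grading. It thus
restricts to an automorphism of the polynomial ring $L_0=\K[a][h]$ mapping
$\K[a]$ onto itself. Comparing degrees and leading coefficients in $h$, we get
$w=\lambda_1h+p$ with $\lambda_1\in\K^*$ and $p\in\K[a]$. If $p=0$, then
$\phi\in\h$.

Suppose that $p$ has degree $\tau\geq0$ in $a$. From $dw=rwd$ we get $dp=rpd$,
so $s^\tau=r$ by Lemma~\ref{L:lead}(c). In particular $\tau>0$, and
$e(w)=(\tau,0,\tau)$. The third relation gives $f(w)=\lambda_2\lambda_3f(h)$,
and comparing leading exponents shows that $f$ is constant. So we are in Case
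II. Choose $t$ so that $p'=p+\lambda_1tk^\tau$ has degree less than $\tau$ in
$a$. Since $dp'=rp'd$, Lemma~\ref{L:lead}(c) and the uniqueness of $\tau$ force
$p'=0$. Hence $\psi_t\phi(h)=\lambda_1h$, and $\psi_t\phi\in\h$.

(b) Write $\phi(d)=\lambda_2u$, $\phi(u)=\lambda_3d$ and $e(w)=(i,j,l)$. The
relation $hu=ruh$ gives $dw=r^{-1}wd$, so $s^ir^{j+1}=1$ by
Lemma~\ref{L:lead}(c). As $j+1>0$, it follows that $s$ is not a root of unity.
The third relation gives
\[
f(w)=\lambda_2\lambda_3(s\,du-ud)
=\lambda_2\lambda_3\bigl((s^2-1)ud-sf(h)\bigr),
\]
and so $\deg(f)\,(i,j,l)=(1,0,1)$. Therefore $\deg(f)=1$, $i=1$, $j=0$ and
$sr=1$. We are in Case III, and $\omega\phi\in\h$ by (a).

(c) Here $\phi$ does not preserve the pair $\{\K d,\K u\}$, and so neither does
$\phi^{-1}$. By Proposition~\ref{P:key}, $\phi^{-1}(h)$ lies in $\K d$ or in
$\K u$. Thus each of $d$, $u$ and $h$ is a scalar multiple of the image of a
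generator. In other words, $\phi$ permutes the three lines, and it moves $\K h$.

If $\phi$ interchanged $\K h$ with $\K d$ or with $\K u$, the first or second
relation would give $r^2=1$. So the permutation is a $3$-cycle, and one of
$\phi^{\pm1}$ acts by $\K h\mapsto\K d\mapsto\K u\mapsto\K h$. This automorphism
turns $dh=rhd$ into $ud=rdu$. By the third relation, $(s-r^{-1})ud=f(h)$, whence
$s=r^{-1}$ and $f=0$. We are in Case I, and one of $\theta^{\pm1}\phi$ preserves
all three lines.
\end{proof}

\subsection{The group $\aut$}\label{SS:group}

If $f=0$, then $\h\simeq(\K^*)^3$. If $f\neq0$, let $\rho\in\N$ be the greatest
common divisor of the numbers $\deg(f)-i$ with $i\in\mathrm{supp}(f)$, so that
$\rho=0$ when $f$ is a monomial. The condition in~\eqref{E:H} says that
$\lambda_1^i=\lambda_2\lambda_3$ for all $i\in\mathrm{supp}(f)$. Equivalently,
$\lambda_1^\rho=1$ and $\lambda_3=\lambda_2^{-1}\lambda_1^{\deg(f)}$. In the
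coordinates $(\lambda_1,\lambda_2)$ we then have
\begin{equation}\label{E:Hgroup}
\h\simeq\{\lambda\in\K^*\mid\lambda^\rho=1\}\times\K^* .
\end{equation}
This is $(\K^*)^2$ if $\rho=0$. If $\rho>0$ and $\K$ is algebraically closed of
characteristic $0$, it is $\Z/\rho\Z\times\K^*$.

We now allow $\gamma$ to be arbitrary again. It is understood that $\h$, $\rho$,
$\theta$, $\Psi$ and $\omega$ are formed from the element $\tilde h$ and the
polynomial $\tilde f$ of~\eqref{E:tilde}.

\begin{theorem}\label{T:main}
Let $L=L(f,r,s,\gamma)$ be a generalized down-up algebra over a field $\K$, with
$rs\neq0$ and $r$ not a root of unity.
\begin{enumerate}
\item If $f=0$ and $s=r^{-1}$, then
$\aut=\h\rtimes\langle\theta\rangle\simeq(\K^*)^3\rtimes\Z/3\Z$, and $\theta$
acts by $(\lambda_1,\lambda_2,\lambda_3)\mapsto(\lambda_3,\lambda_1,\lambda_2)$.

\item If $f=0$ and $s^\tau=r$ for some $\tau>0$, then
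$\aut=\Psi\rtimes\h\simeq\K\rtimes(\K^*)^3$, and
$(\lambda_1,\lambda_2,\lambda_3)$ acts by
$t\mapsto\lambda_1^{-1}(\lambda_2\lambda_3)^\tau t$.

\item If $\deg(f)=0$ and $s^\tau=r$ for some $\tau>0$, then
$\aut=\Psi\rtimes\h\simeq\K\rtimes(\K^*)^2$, and $(\lambda_1,\lambda_2)$ acts by
$t\mapsto\lambda_1^{-1}t$.

\item If $\deg(f)=1$, $s=r^{-1}$ and $f(\frac{\gamma}{r-1})=0$, then
$\aut=\h\rtimes\langle\omega\rangle\simeq(\K^*)^2\rtimes\Z/2\Z$, and $\omega$
acts by $(\lambda_1,\lambda_2)\mapsto(\lambda_1,\lambda_2^{-1}\lambda_1)$.

\item If $\deg(f)=1$, $s=r^{-1}$ and $f(\frac{\gamma}{r-1})\neq0$, then
$\aut=\h\rtimes\langle\omega\rangle\simeq\K^*\rtimes\Z/2\Z$, and $\omega$ acts
by $\lambda\mapsto\lambda^{-1}$.

\item In all other cases $\aut=\h$, which is $(\K^*)^3$ if $f=0$ and is given
by~\eqref{E:Hgroup} if $f\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\deg(\tilde f)=\deg(f)$ and $\tilde f(0)=f(\frac{\gamma}{r-1})$, we may
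assume $\gamma=0$. By Proposition~\ref{P:list}, the group $\aut$ equals
$\langle\theta\rangle\h$, $\Psi\h$ or $\langle\omega\rangle\h$ in Cases I, II and
III respectively, and equals $\h$ otherwise. In each product the two factors
intersect trivially. For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ as
in~\eqref{E:H}, evaluation on generators gives
\[
\theta\phi_\lambda\theta^{-1}=\phi_{(\lambda_3,\lambda_1,\lambda_2)},\qquad
\phi_\lambda\psi_t\phi_\lambda^{-1}
=\psi_{\lambda_1^{-1}(\lambda_2\lambda_3)^\tau t},\qquad
\omega\phi_\lambda\omega^{-1}=\phi_{(\lambda_1,\lambda_3,\lambda_2)}.
\]
The second formula uses $\phi_\lambda(k)=\lambda_2\lambda_3k$, which holds
because $\lambda_2\lambda_3c=c$. For the third it suffices to evaluate on $d$
and $u$, which generate $L$ in Case III. So the products are semidirect.
Finally, the condition in~\eqref{E:H} is empty in (a) and (b), and reads
$\lambda_2\lambda_3=1$ in (c), $\lambda_2\lambda_3=\lambda_1$ in (d), and
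$\lambda_2\lambda_3=\lambda_1=1$ in (e). This gives the stated groups and
actions.
\end{proof}

\begin{remark}
In~\cite{CL09}, $\tau$ denotes the least $i>0$ for which $s^i$ is an integer
power of $r$, and $\tau=0$ if there is none. If $s^m=r$ with $m>0$, then $s$ has
infinite order and this least $i$ is $m$. So the six cases above are those
of~\cite[Thm.~2.19]{CL09}, which is Theorem~\ref{T:main} for $L$ conformal and
$\K$ algebraically closed of characteristic $0$.
\end{remark}

\section{Automorphisms of down-up algebras}\label{S:dua}

We close with some familiar instances of Theorem~\ref{T:main} and with the case
of down-up algebras.

\subsection{Some examples}

Let $q\in\K^*$ not be a root of unity. The quantum Heisenberg algebra
$L(-X,q,q^{-1},0)$ falls under part (d) and has automorphism group
$(\K^*)^2\rtimes\Z/2\Z$, as in~\cite{pC95,AD96}. The quantum affine space
$L(0,q,q,0)$ falls under part (b) and has group $\K\rtimes(\K^*)^3$, as
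in~\cite{AC92}. The algebra $L(X^2,q,q^2,0)$ is not conformal, because $X^2$
never occurs in $q^2g(X)-g(qX)$. By part (f), its group is $(\K^*)^2$.

\subsection{Down-up algebras}

The down-up algebra $A(\alpha,\beta,\gamma)$ of~\cite{BR98} has generators $d$,
$u$ and relations
\[
d^2u=\alpha\,dud+\beta\,ud^2+\gamma d,\qquad
du^2=\alpha\,udu+\beta\,u^2d+\gamma u.
\]
For $\K$ algebraically closed of characteristic $0$, the next result
is~\cite[Thm.~3.1]{CL09}.

\begin{theorem}\label{T:dua}
Let $A=A(\alpha,\beta,\gamma)$ with $\beta\neq0$. Suppose that the roots of
$X^2-\alpha X-\beta$ lie in $\K$ and are not both roots of unity. Then $\aaut$
is isomorphic to:
\begin{enumerate}
\item $(\K^*)^2\rtimes\Z/2\Z$, if $\gamma=0$ and $\beta=-1$;
\item $(\K^*)^2$, if $\gamma=0$ and $\beta\neq-1$;
\item $\K^*\rtimes\Z/2\Z$, if $\gamma\neq0$ and $\beta=-1$;
\item $\K^*$, if $\gamma\neq0$ and $\beta\neq-1$.
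\end{enumerate}
Here $(\K^*)^2$ rescales $d$ and $u$ independently, $\K^*$ rescales them by
mutually inverse scalars, and $\Z/2\Z$ swaps them.
\end{theorem}

\begin{proof}
Call the roots $r$ and $s$, with $r$ not a root of unity. Then $\alpha=r+s$ and
$\beta=-rs$, so~\eqref{E:cubic} shows that $A=L(X+\frac{\gamma}{r-1},r,s,0)$. If
$\beta=-1$, then $s=r^{-1}$ and Theorem~\ref{T:main}(d) or (e) applies.
Otherwise Theorem~\ref{T:main}(f) applies. By~\eqref{E:H}, the scalars
$\lambda_2$ and $\lambda_3$ are arbitrary when $\gamma=0$, and are subject only
to $\lambda_2\lambda_3=1$ when $\gamma\neq0$.
\end{proof}

\end{document}
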